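\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ones}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Mup}{M_{\uparrow}}
\newcommand{\Mdn}{M_{\downarrow}}

\title{A doubling iteration for the Wiener--Hopf factors of Markov-modulated L\'evy processes with jumps in both directions}
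\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Wiener--Hopf factorization of a Markov-modulated L\'evy process with jumps of both signs reduces to the integral equation $Z=K+Z^+Z^-$, whose unknown is a matrix of measures. We solve this equation by an explicit iteration made of convolutions, geometric series and restrictions to half-lines. With no assumption on the jumps or on the drift, the iteration cannot break down, converges monotonically, and at least halves the residual at every step. The error decays doubly exponentially if the process is killed, or if the drift is nonzero and the jumps have a moment of some order greater than one. For zero drift and finite variance the rate is $1/2$ or better. We give two finite implementations with error bounds.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{The problem}
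Let $J_t$ be a continuous-time Markov chain on $n\ge2$ phases, with irreducible generator or subgenerator $Q=(q_{ij})$ and lifetime $\zeta\le\infty$. While $J_t=i$, the level $X_t$ moves as a L\'evy process with exponent $\psi_i$. A transition from $i$ to $j$ displaces it by an independent amount with law $H_{ij}$. For imaginary $s$ we then have
\[
\EE[e^{sX_t};\,J_t=j\mid X_0=0,J_0=i]=(e^{tF(s)})_{ij},\qquad
F(s)=\mathrm{diag}(\psi_i(s))+\int_\real e^{sx}\,Q\circ H(\ud x),
\]
where $H_{ii}=\delta_0$ and $\circ$ is the entrywise product. Ruin probabilities, prices of barrier options and stationary workloads depend on the extrema of $X$, and hence on the Wiener--Hopf factorization of $F$.

For a single L\'evy process the factors are obtained by splitting a logarithm. In the matrix case the factorization still exists \cite{as73,apq,dtw}, but that formula fails because the matrices do not commute, and few explicit examples are known \cite{dtw}. The available numerical methods rely on additional structure.

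If there are no negative jumps, one factor is described by an $n\times n$ generator which solves a matrix integral equation, see \cite{ilt}. Bini, Latouche and Meini \cite{blm21} give three algorithms for this equation, assuming finite L\'evy measures and a Brownian component in each phase, and estimate their linear rates of convergence. For chains which are skip-free in one direction or in both, one may use Newton's method \cite{lat94} or logarithmic reduction \cite{lr93}. Phase-type jumps can be absorbed into the phase process \cite{jp08}, which leads to Riccati equations associated with M-matrices \cite{guo01}. For matrix-exponential jumps this sign structure is lost, and the recent paper \cite{ap26} uses fixed point iterations. Grassmann and Heyman \cite{gh90} derive equations for the factors of lattice models with jumps in both directions. Boyarchenko and Levendorski\u{\i} \cite{bl23} outline a contour integration method for regime-switching models whose exponents are analytic in a cone. Outside probability, Newton's method has been applied to the factorization of positive definite matrix functions by Wilson \cite{wil72}, and of matrix polynomials by B\"ottcher and Halwass \cite{bh13}.

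When the jumps in both directions are arbitrary, neither factor is finite-dimensional. To our knowledge, no method with proved superlinear convergence is available in this generality.

\subsection{The results}
We give such a method. The scalar factorizations of the $n$ L\'evy processes reduce the problem to the factorization $I-K=(I-R)(I-G)$ of a substochastic matrix $K$ of measures. Here products are convolutions, $R$ lives on $[0,\infty)$ and $G$ on $(-\infty,0)$. Put $E_0=K$, let $A_k$ and $B_k$ be the restrictions of $E_k$ to these two half-lines, and set
\begin{equation}\label{eq:iter}
E_{k+1}=(A_k+A_k^2+\cdots)(B_k+B_k^2+\cdots).
\end{equation}
We prove that
\begin{equation}\label{eq:prod}
I-R=(I-A_0)(I-A_1)(I-A_2)\cdots,\qquad I-G=\cdots(I-B_2)(I-B_1)(I-B_0).
\end{equation}
These products take the place of the logarithmic formula, and they have the following properties.
\begin{itemize}
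\item They are well defined and converge in total variation for every $K$. The $k$-th partial products account for all paths with fewer than $2^k$ steps (Theorem~\ref{th:main}).
\item Every step at least halves the residual, measured in a norm weighted by the stationary vector. This holds for any number of phases, any drift and any jump laws, and the constant is sharp (Theorem~\ref{th:res}).
\item Suppose that the killing rates are at least $q>0$ and the total switching rates at most $\Lambda$. Then $\lceil\log_2(1+\Lambda/q)+\log_2\log(1/\epsilon)\rceil$ steps give the joint law of the infimum, the final level and the final phase within $\epsilon$ in total variation, whatever the L\'evy processes are (Corollary~\ref{cor:killed}).
\item Without killing and with nonzero drift, the order of convergence is at least $2-1/p$ if the jumps against the drift have a moment of order $p>1$, and at least $2$ if they have an exponential moment. With zero drift and finite variance, the rate is $1/2$ or better (Theorem~\ref{th:speed}).
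\end{itemize}
For killed processes with completely monotone jumps, such as stable or tempered stable ones, the coupled part of the computation reduces to $O(\log\log\frac1\epsilon)$ Sylvester equations of order $O(n^2\log^2\frac1\epsilon)$ (Corollary~\ref{cor:cm}).

Several ingredients are borrowed. The reduction to $K$ is the embedding used for one-sided processes in \cite{dm11} and \cite[Section 5]{blm21}. The recursion \eqref{eq:iter} turns out to be Newton's method, and the way we solve the linearized equation is that of Wilson \cite{wil72}. The description of Newton iterates by the Strahler number of a tree is due to Esparza, Kiefer and Luttenberger \cite{ekl10}. The link between that number and repeated passage to the local minima of a walk is studied by Kovchegov and Zaliapin \cite{kz20}. Our contribution is the representation \eqref{eq:prod} for arbitrary $K$ and its convergence theory. The scalar factors are regarded as data, and all statements are in exact arithmetic; we report no numerical experiments.

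Section~\ref{sec:not} fixes the notation and Section~\ref{sec:int} derives the integral equation. Section~\ref{sec:paths} contains the path decomposition on which the proofs rest. The iteration is analysed in Section~\ref{sec:iter}, its implementations are given in Section~\ref{sec:com}, and two examples close the paper in Section~\ref{sec:ex}.

\section{Notation and preliminaries}\label{sec:not}

We write $\ones$ for the vector of ones, $\Delta_y$ for the diagonal matrix with diagonal $y$, and $\rho(\cdot)$ for the spectral radius. Inequalities are entrywise.

A \emph{kernel} is an $n\times n$ matrix of Borel measures on $\real$, which are either finite and signed, or nonnegative. Kernels are multiplied as matrices, with convolution as the product of the entries and with $0\cdot\infty=0$. The unit is denoted by $I$. The restrictions of a kernel $A$ to $[0,\infty)$ and $(-\infty,0)$ are $A^+$ and $A^-$. Whenever they make sense, we put
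\[
\bar A=A(\real),\qquad A'=\int xA(\ud x),\qquad \wh A(s)=\int e^{sx}A(\ud x),\qquad
\|A\|=\max_i\sum_j|A_{ij}|(\real).
\]
This norm is submultiplicative; for ordinary matrices $\|\cdot\|$ is the infinity norm. If $A\ge0$ is finite and $\rho(\bar A)<1$, then $(I-A)^{-1}=\sum_{m\ge0}A^m$ is finite.

Throughout, $K\ge0$ is a nonzero kernel such that $\bar K$ is irreducible and substochastic. It defines a Markov random walk $(S_m,\varphi_m)$ with $S_0=0$. From phase $i$, this walk moves to phase $j$ with an increment in $\ud x$ with probability $K_{ij}(\ud x)$, and it is killed with probability $\chi_i$, where $\chi=\ones-\bar K\ones$. We write $\PP_i$ when the initial phase is $i$.

We fix a vector $\pi>0$ with $\pi\tr\ones=1$ and $\pi\tr\bar K\le\pi\tr$, for instance the left Perron vector. The \emph{reversed walk} has the substochastic kernel $\Delta_\pi^{-1}K\tr\Delta_\pi$. If $\bar K$ is stochastic, $\pi$ is its stationary vector. If, moreover, $K$ has a finite first moment, both walks have the drift $\mu=\pi\tr K'\ones$. The walk is \emph{degenerate} if there are numbers $f_i$ such that each $K_{ij}$ is concentrated at $f_j-f_i$; this property is preserved by reversal. We need the following result, see \cite[Section XI.2]{apq}.

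\begin{theorem}\label{th:lln}
Let $\bar K$ be stochastic and let $K$ have a finite first moment. Then $S_m/m\to\mu$ almost surely. If $\mu=0$ and the walk is not degenerate, then $\limsup S_m=+\infty$ and $\liminf S_m=-\infty$ almost surely.
\end{theorem}

\section{The matrix integral equation}\label{sec:int}

Let $\tau=\inf\{m\ge1:S_m<0\}$ and define
\begin{align*}
G_{ij}(\ud x)&=\PP_i[\tau<\infty,\ S_\tau\in\ud x,\ \varphi_\tau=j],\\
R_{ij}(\ud x)&=\sum_{m\ge1}\PP_i[S_m\ge0,\ S_t>S_m\text{ for }0<t<m,\ S_m\in\ud x,\ \varphi_m=j],
\end{align*}
together with $U=\sum_{m\ge0}G^m$ and $V=\sum_{m\ge0}R^m$. Reading the increments backwards, we see that $R^*=\Delta_\pi^{-1}R\tr\Delta_\pi$ is the law of the level and phase of the reversed walk at the first time $m\ge1$ at which its level is nonnegative. Therefore $R$ and $G$ are finite, and
\begin{equation}\label{eq:sub}
\bar G\ones\le\ones,\qquad \pi\tr\bar R\le\pi\tr .
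\end{equation}
The next theorem is the classical factorization \cite{as73,apq}. A proof falls out of Section~\ref{sec:paths}.

\begin{theorem}\label{th:wh}
We have $I-K=(I-R)(I-G)$, that is, $Z=R+G$ solves
\begin{equation}\label{eq:Z}
Z=K+Z^+Z^- .
\end{equation}
Moreover, with $\underline S_m=\min_{0\le t\le m}S_t$,
\begin{equation}\label{eq:joint}
\sum_{m\ge0}\PP_i[\underline S_m\in\ud x,\ S_m-\underline S_m\in\ud y,\ \varphi_m=j]=\big(U(\ud x)V(\ud y)\big)_{ij}.
\end{equation}
\end{theorem}

We now attach a kernel to the process $(X,J)$. Put $\lambda_i=-q_{ii}$ and $P=I+\Delta_\lambda^{-1}Q$. Run the $i$-th L\'evy process for an independent exponential time of rate $\lambda_i$. Its infimum, and its final height above that infimum, are independent. Their laws $M_{\downarrow,i}$ and $M_{\uparrow,i}$ have the transforms
\[
\exp\Big(\int_0^\infty t^{-1}e^{-\lambda_it}\int(e^{sx}-1)\,p_{i,t}(\ud x)\,\ud t\Big),
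\]
where $p_{i,t}$ is the law of that process at time $t$, and the inner integral runs over $x<0$ and $x>0$, respectively \cite[Section 45]{sato}. The product of the two transforms is $\lambda_i/(\lambda_i-\psi_i(s))$. Collect these laws into diagonal kernels $\Mdn$ and $\Mup$, and set
\begin{equation}\label{eq:K}
K=\Mup\,(P\circ H)\,\Mdn .
\end{equation}
Then $\bar K=P$ is irreducible and substochastic.

\begin{proposition}\label{prop:levy}
With $K$ given by \eqref{eq:K}, we have for imaginary $s$
\[
-F(s)=\Big[\Delta_\lambda\wh M_{\uparrow}(s)^{-1}(I-\wh R(s))\Big]\Big[(I-\wh G(s))\wh M_{\downarrow}(s)^{-1}\Big].
\]
Moreover, with $\underline X_t=\inf_{u\le t}X_u$,
\begin{equation}\label{eq:occ}
\int_0^\infty\PP_i[\underline X_t\in\ud x,\ X_t-\underline X_t\in\ud y,\ J_t=j]\,\ud t
=\big((\Mdn U)(\ud x)\,(V\Mup)(\ud y)\big)_{ij}\,\lambda_j^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
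We have $-F=\Delta_\lambda(\wh M_\uparrow^{-1}\wh M_\downarrow^{-1}-P\circ\wh H)=\Delta_\lambda\wh M_\uparrow^{-1}(I-\wh K)\wh M_\downarrow^{-1}$, which gives the first claim.

Let $\xi_m$ be the infimum of $X$ over the $m$-th sojourn of $J$, $m\ge0$, and let $\varphi_m$ be the phase of that sojourn. By the independence recalled above, $S_m=\xi_m-\xi_0$ is a walk with kernel $K$. It is independent of $\xi_0$, which has law $M_{\downarrow,i}$. At the end of the $m$-th sojourn the running infimum is $\xi_0+\underline S_m$, and the level is $\xi_0+S_m$ plus an independent variable with law $M_{\uparrow,\varphi_m}$. The expected integral of a path functional over an exponential sojourn of rate $\lambda_j$ is $\lambda_j^{-1}$ times its expected value at the end of the sojourn. Summing over $m$ and using \eqref{eq:joint}, we obtain \eqref{eq:occ}.
\end{proof}

Restricting \eqref{eq:occ} to $x\ge-a$ gives the occupation measure of the process before its first passage below $-a$. Thus it suffices to solve \eqref{eq:Z}.

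The hypotheses that we shall put on $K$ are easily read on the process. The drift $\mu$ is a positive multiple of the asymptotic drift of $X$. The kernel $K$ has a moment of order $p$, or some exponential moment, on a half-line as soon as this holds for the laws $H_{ij}$ and for the L\'evy measures outside $[-1,1]$ \cite[Section 25]{sato}. The walk can be degenerate only if all the $\psi_i$ vanish.

\begin{remark}
In the setting of \cite{blm21}, $M_{\downarrow,i}$ is the law of minus an exponential variable, whose rate $b_i>0$ solves $\psi_i(-b_i)=\lambda_i$. By lack of memory $G(\ud x)=\bar G\Delta_be^{\Delta_bx}\ud x$ for $x<0$, and the first passage generator computed in \cite{blm21} is $-\Delta_b(I-\bar G)$.
\end{remark}

\section{A decomposition of the paths}\label{sec:paths}

A \emph{word} is a finite sequence $(x_1,\dots,x_m)$ of real numbers, $m\ge0$, with partial sums $s_0=0,s_1,\dots,s_m$. We order its times totally: $t\prec t'$ if $s_t<s_{t'}$, or if $s_t=s_{t'}$ and $t<t'$. On a block of consecutive letters, this order agrees with the order of the block itself. A nonempty word is an \emph{arch} if $0\prec t$ and $m\prec t$ for all $0<t<m$. An arch is \emph{rising} if $s_m\ge0$ and \emph{falling} otherwise. These are exactly the paths counted by $R$ and by $G$.

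\begin{lemma}\label{lem:arch}
A word of length $m\ge2$ is an arch if and only if it is a rising arch followed by a falling arch. A word of length $m\ge0$ is a concatenation of rising arches if and only if its least time is $0$, and of falling arches if and only if its least time is $m$. All these decompositions are unique.
\end{lemma}

\begin{proof}
A cut at $0<c<m$ produces a rising and a falling arch exactly when $0\prec c$, $m\prec c$, and $c\prec t$ for every other interior time $t$. This means that the word is an arch and $c$ is its least interior time.

In a concatenation of rising arches, $0$ is the least time, and each cut is the least of the times after the previous cut. Conversely, if $0$ is the least time, these cuts produce rising arches. For falling arches, argue backwards from $m$.
\end{proof}

The real Borel functions of words form an algebra under the product
\[
(f_1f_2)(w)=\sum_{w=w_1w_2}f_1(w_1)f_2(w_2).
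\]
Its unit $1$ is the indicator of the empty word. If $f$ vanishes at the empty word, then $(1-f)^{-1}=\sum_{m\ge0}f^m$, and the sum is finite at each word. Let $f^+$ and $f^-$ be the restrictions of $f$ to the words with $s_m\ge0$ and $s_m<0$. For $f\ge0$, define the kernel
\[
\Phi(f)(\Gamma)=\sum_{m\ge0}\int_{\{s_m\in\Gamma\}}f(x_1,\dots,x_m)\,K(\ud x_1)\cdots K(\ud x_m),\qquad \Gamma\subset\real .
\]
By Tonelli's theorem, $\Phi$ preserves countable sums, products and the operations $\pm$. An identity with minus signs carries over to kernels whenever all its terms have finite images.

Let $\omega_0$, $r$ and $g$ be the indicators of one-letter words, of rising arches and of falling arches. Put $v=(1-r)^{-1}$ and $u=(1-g)^{-1}$. The images of $\omega_0,r,g,v,u$ are $K,R,G,V,U$. Lemma~\ref{lem:arch} says that $r+g=\omega_0+rg$, which gives \eqref{eq:Z}. Cutting a path at its least time gives \eqref{eq:joint}. Finally, $\omega_0u=u-1+r$ and $v\omega_0=v-1+g$, so that
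\begin{equation}\label{eq:KU}
R=(KU)^+,\qquad G=(VK)^- .
\end{equation}

Define the \emph{order} of an arch recursively. One-letter words have order $0$. If the two parts of a longer arch have orders $i$ and $j$, its order is $\max(i,j)$ when $i\ne j$, and $i+1$ when $i=j$. This is the Strahler number of the tree of successive cuts. By induction, an arch of order $k$ has length at least $2^k$.

Let $d_k$ be the indicator of the arches of order $k$. For $k\ge0$, put
\begin{gather*}
r_k=\sum_{j<k}d_j^+,\qquad g_k=\sum_{j<k}d_j^-,\qquad \omega_{k+1}=d_k^+d_k^-,\\
v_k=(1-r_k)^{-1},\qquad u_k=(1-g_k)^{-1},\qquad e_k=v_k\omega_ku_k,\qquad a_k=e_k^+,\qquad b_k=e_k^- .
\end{gather*}
All these functions are nonnegative, and $e_0=\omega_0$.

\begin{lemma}\label{lem:id}
For every $k\ge0$,
\begin{gather}
(1-r_k)(1-g_k)=1-\omega_0+\omega_k,\label{eq:w1}\\
d_k^+=(1-r_k)a_k,\qquad d_k^-=b_k(1-g_k),\label{eq:w2}\\
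v_{k+1}=(1-a_k)^{-1}v_k,\quad u_{k+1}=u_k(1-b_k)^{-1},\quad e_{k+1}=(1-a_k)^{-1}a_kb_k(1-b_k)^{-1},\label{eq:w3}\\
(r-r_{k+1})(1-g_k)+(1-r_k)(g-g_{k+1})=(r-r_k)(g-g_k).\label{eq:w4}
\end{gather}
\end{lemma}

\begin{proof}
An arch has order $k\ge1$ exactly when both its parts have order $k-1$, or one has order $k$ and the other a smaller order. Hence $d_k=\omega_k+d_k^+g_k+r_kd_k^-$, and this also holds for $k=0$. Equivalently,
\begin{equation}\label{eq:newton}
d_k^+(1-g_k)+(1-r_k)d_k^-=\omega_k .
\end{equation}
It follows that $(1-r_{k+1})(1-g_{k+1})=(1-r_k)(1-g_k)-\omega_k+\omega_{k+1}$, which proves \eqref{eq:w1} by induction.

Multiply \eqref{eq:newton} by $v_k$ on the left and by $u_k$ on the right, to get $v_kd_k^++d_k^-u_k=e_k$. The first term lives on words with nonnegative sum and the second on words with negative sum. Thus $a_k=v_kd_k^+$ and $b_k=d_k^-u_k$, which is \eqref{eq:w2}. Consequently
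\[
1-r_{k+1}=(1-r_k)(1-a_k),\qquad 1-g_{k+1}=(1-b_k)(1-g_k).
\]
Inverting these relations and inserting them in $e_{k+1}=v_{k+1}d_k^+d_k^-u_{k+1}$ gives \eqref{eq:w3}.

Finally, an arch has order at least $k+1$ exactly when both parts have order at least $k$, or one has order at least $k+1$ and the other has order less than $k$. This is \eqref{eq:w4}.
\end{proof}

\section{The doubling iteration}\label{sec:iter}

\subsection{Applicability and global bounds}
Lemma~\ref{lem:id} suggests Algorithm~\ref{alg}, in which the inverses stand for geometric series. Observe that $E_k$, $U_k$ and $V_k$ are then built without subtractions.

\begin{algorithm}[ht]
\caption{Doubling iteration}\label{alg}
\begin{algorithmic}[1]
\REQUIRE The kernel $K$.
\ENSURE Approximations $R_k,G_k,U_k,V_k$ to $R,G,U,V$.
\STATE Set $E_0=K$, $R_0=G_0=0$, $U_0=V_0=I$.
\FOR{$k=0,1,\dots$}
\STATE Set $A_k=E_k^+$ and $B_k=E_k^-$.
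\STATE Set $R_{k+1}=R_k+(I-R_k)A_k$ and $G_{k+1}=G_k+B_k(I-G_k)$.
\STATE If $A_kB_k=0$, stop.
\STATE Set $V_{k+1}=(I-A_k)^{-1}V_k$ and $U_{k+1}=U_k(I-B_k)^{-1}$.
\STATE Set $E_{k+1}=(I-A_k)^{-1}A_kB_k(I-B_k)^{-1}$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{th:main}
All the geometric series in Algorithm~\ref{alg} converge in norm. If the algorithm stops at step $k$, then $R_{k+1}=R$ and $G_{k+1}=G$. Otherwise $R_k$ and $G_k$ are nonnegative, increase with $k$, and converge in norm to $R$ and $G$. In both cases \eqref{eq:prod} holds, and
\[
\big((\bar G-\bar G_k)\ones\big)_i\le\PP_i[2^k\le\tau<\infty].
\]
\end{theorem}

\begin{proof}
Define $R_k,G_k,U_k,V_k,E_k,A_k,B_k,D_k,\Omega_k$ as the images under $\Phi$ of the corresponding lower case functions. Then $R_k\uparrow R$ and $G_k\uparrow G$, and the convergence is in norm because the limits are finite. The bound on $\bar G-\bar G_k$ holds because the missing arches have length at least $2^k$. It remains to show that the algorithm generates these kernels.

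Since $0\le\Omega_k\le D_k\le R+G$, we obtain from \eqref{eq:w1} that
\begin{equation}\label{eq:whk}
(I-R_k)(I-G_k)=I-K+\Omega_k .
\end{equation}
Suppose that $\Omega_k=0$. Every arch of order at least $k$ contains a block on which $\omega_k=1$. Hence $\sum_{j\ge k}d_j\le f\omega_kf$, where $f$ equals one on all words. Applying $\Phi$, we find $R_k=R$ and $G_k=G$.

Suppose that $\Omega_k\ne0$. We claim that
\begin{equation}\label{eq:rad}
\rho(\bar G_k)<1,\qquad \rho(\bar R_k)<1 .
\end{equation}
Both radii are at most $1$ by \eqref{eq:sub}. If $\rho(\bar G_k)=1$, there is a nonzero $x\ge0$ with $\bar G_kx=x$, and \eqref{eq:whk} gives $(I-\bar K)x+\bar\Omega_kx=0$. After multiplication by $\pi\tr$ both terms are nonnegative. Hence $\bar\Omega_kx=0$ and $\bar Kx=x$. By irreducibility $x>0$, so $\Omega_k=0$, a contradiction. For $\bar R_k$, use a left eigenvector and multiply by $\ones$.

By \eqref{eq:rad}, the kernels $U_k$, $V_k$ and $E_k=V_k\Omega_kU_k$ are finite. So \eqref{eq:w2} carries over to kernels. This gives line 4 of the algorithm, and also
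\begin{equation}\label{eq:Om}
\Omega_{k+1}=D_k^+D_k^-=(I-R_k)A_kB_k(I-G_k).
\end{equation}
If $A_kB_k=0$, then $\Omega_{k+1}=0$ and the factors are exact. Otherwise $\Omega_{k+1}\ne0$, because the outer factors in \eqref{eq:Om} are invertible. Then $V_{k+1}$ and $U_{k+1}$ are finite. By \eqref{eq:w3} they dominate $\sum_mA_k^m$ and $\sum_mB_k^m$, and lines 6 and 7 hold. As $\Omega_0=K\neq0$, induction identifies our kernels with those of the algorithm. The products \eqref{eq:prod} are a restatement of line 4.
\end{proof}

If the algorithm stops, we continue the sequences by their definitions in this proof. By \eqref{eq:whk}, $\Omega_k=K+R_kG_k-R_k-G_k$ is the residual of \eqref{eq:Z}. The image of \eqref{eq:newton} shows that $D_k$ is the Newton correction. Moreover, $I-R_k$ and $I-G_k$ are exact factors for the signed kernel $K-\Omega_k$, so that the next theorem is a bound on the backward error.

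\begin{theorem}\label{th:res}
The residual $\Omega_k$ is nonnegative, and $\res_k=\pi\tr\bar\Omega_k\ones$ satisfies
\[
\res_{k+1}\le\tfrac12\res_k,\qquad \res_k\le2^{-k},\qquad k=0,1,\dots
\]
\end{theorem}

\begin{proof}
We have $\res_0\le1$, and we may assume that $\Omega_k\ne0$. The vectors
\begin{equation}\label{eq:ph}
p_k\tr=\pi\tr(I-\bar R_k),\qquad h_k=(I-\bar G_k)\ones
\end{equation}
are nonnegative by \eqref{eq:sub}. From \eqref{eq:whk} we get $I-E_k=V_k(I-K)U_k$, and therefore
\begin{equation}\label{eq:inv}
(I-\bar E_k)h_k=\bar V_k(I-\bar K)\ones\ge0,\qquad
p_k\tr(I-\bar E_k)=\pi\tr(I-\bar K)\bar U_k\ge0 .
\end{equation}
In particular $\bar B_kh_k\le h_k$ and $p_k\tr\bar A_k\le p_k\tr$. By \eqref{eq:Om},
\[
\res_{k+1}=p_k\tr\bar A_k\bar B_kh_k\le\min\{p_k\tr\bar A_kh_k,\ p_k\tr\bar B_kh_k\}
\le\tfrac12\,p_k\tr\bar E_kh_k=\tfrac12\res_k. \qedhere
\]
\end{proof}

With killing there is an equally explicit bound on the forward error.

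\begin{corollary}\label{cor:killed}
Let $\|K\|\le\gamma<1$. Row $i$ of $U(\ud x)V(\ud y)\Delta_\chi$ is the joint law under $\PP_i$ of the minimum of the walk, its final height above the minimum, and its final phase. The measure $U_k(\ud x)V_k(\ud y)\Delta_\chi$ is a lower bound for it, and misses a mass of at most $\gamma^{2^k}$ in each row.

If $(X,J)$ has killing rates at least $q>0$ and $\sum_{j\ne i}q_{ij}\le\Lambda$ for all $i$, the same holds for the law of $(\underline X_{\zeta-},X_{\zeta-}-\underline X_{\zeta-},J_{\zeta-})$ and its approximation $(\Mdn U_k)(\ud x)(V_k\Mup)(\ud y)\Delta_\chi$, with $\gamma=\Lambda/(\Lambda+q)$.
\end{corollary}

\begin{proof}
The first claim follows from \eqref{eq:joint}. We have $u_k\le u$ and $v_k\le v$, with equality on words shorter than $2^k$. So the missing mass is at most the probability that the walk makes $2^k$ steps, which is at most $\gamma^{2^k}$. For $(X,J)$, multiply \eqref{eq:occ} by the killing rate $\lambda_j\chi_j$, and note that $\|P\|\le\Lambda/(\Lambda+q)$.
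\end{proof}

Since $\Lambda/(\Lambda+q)\le e^{-q/(\Lambda+q)}$, this gives the number of steps announced in the introduction.

\subsection{Speed of convergence}
Without killing, at least one of $U$ and $V$ has infinite mass, and the usual local theory of Newton's method does not apply. We use the following bounds instead.

\begin{lemma}\label{lem:ren}
Let $\bar K$ be stochastic, let $K$ have a finite first moment, and let the walk be nondegenerate.
\begin{enumerate}
\item[(a)] If $\mu<0$, then $V$ is finite. If $\mu>0$, then $U$ is finite. If $\mu=0$, then $\bar G\ones=\ones$ and $\pi\tr\bar R=\pi\tr$.
\item[(b)] We have $\rho(R(\{0\}))<1$, and the masses of $U$ and $V$ on intervals of length one are uniformly bounded.
\item[(c)] There is a constant $C$ such that, for $z\ge0$,
\[
\|R((z,\infty))\|\le C\Big\|\int_{x>z}(1+x)K(\ud x)\Big\|,\qquad
\|G((-\infty,-z))\|\le C\Big\|\int_{x<-z}(1+|x|)K(\ud x)\Big\|.
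\]
\end{enumerate}
\end{lemma}

\begin{proof}
A substochastic matrix with spectral radius $1$ is stochastic on some closed class. If $\mu<0$, the reversed walk tends to $-\infty$ and has finitely many ascending ladder points. Hence $\rho(\bar R)=\rho(\bar R^*)<1$. The case $\mu>0$ is similar, and for $\mu=0$ both walks oscillate. This proves (a).

If $\rho(R^*(\{0\}))=1$, then from some phase the reversed walk would never exceed $0$ and would return to $0$ infinitely often, contrary to Theorem~\ref{th:lln}. Now let $Y$ be $G$ or $R^*$. Since $\rho(Y(\{0\}))<1$, we have $\rho(Y([-\delta,\delta]))<1$ for some $\delta>0$. As $Y$ lives on a half-line,
\[
\sum_mY^m([-\delta,\delta])\le\sum_m\big(Y([-\delta,\delta])\big)^m<\infty .
\]
By the Markov property at the first visit, the norm of this matrix bounds the mass of $\sum_mY^m$ on every interval of length $\delta$. This proves (b), and (c) follows from (b) and \eqref{eq:KU}.
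\end{proof}

\begin{theorem}\label{th:speed}
Let $\varepsilon_k=\|R-R_k\|+\|G-G_k\|$.
\begin{enumerate}
\item[(i)] If $\bar K$ is not stochastic, then $U$ and $V$ are finite and $\varepsilon_{k+1}\le\frac12\|U\|\,\|V\|\,\varepsilon_k^2$.
\item[(ii)] Let $\bar K$ be stochastic, let $K$ have a finite first moment, and let $\mu\ne0$. Put $K^\circ=K^+$ if $\mu<0$ and $K^\circ=K^-$ if $\mu>0$. There are $C>0$ and $\theta\in(0,1)$ such that
\[
\varepsilon_k\le
\begin{cases}
C\theta^{(2-1/p)^k}&\text{if }\int|x|^pK^\circ(\ud x)<\infty,\text{ where }p>1,\\[2pt]
C\theta^{2^k}&\text{if }\int e^{s|x|}K^\circ(\ud x)<\infty\text{ for some }s>0.
\end{cases}
\]
\item[(iii)] Let $\bar K$ be stochastic, let $K$ have a finite second moment, let $\mu=0$, and let the walk be nondegenerate. Then $\limsup_k\varepsilon_k^{1/k}\le\frac12$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\cR_k=R-R_k$, $\cG_k=G-G_k$ and $\eta_k=\|\cR_k\|\,\|\cG_k\|$. By \eqref{eq:w4},
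\begin{equation}\label{eq:err}
\cR_{k+1}(I-G_k)+(I-R_k)\cG_{k+1}=\cR_k\cG_k .
\end{equation}
Multiplying \eqref{eq:w4} by $v_k$ and $u_k$ before applying $\Phi$, we also get $V_k\cR_{k+1}+\cG_{k+1}U_k=V_k\cR_k\cG_kU_k$. Hence
\begin{equation}\label{eq:err2}
\cR_{k+1}+\cG_{k+1}\le V\cR_k\cG_kU .
\end{equation}

(i) Here $\bar U\bar V=\sum_m\bar K^m$ is finite by \eqref{eq:joint}, and $U,V\ge I$. The claim follows from \eqref{eq:err2} and $\eta_k\le\varepsilon_k^2/4$.

For (ii) and (iii) we may assume that the algorithm does not stop. Then \eqref{eq:rad} holds for all $k$, and $0<\eta_k\to0$. The letter $C$ denotes constants independent of $k$.

(ii) Let $\mu<0$, so that $V$ is finite. Take masses in \eqref{eq:err} and multiply by $\ones$. The first term is nonnegative, so $(I-\bar R_k)\bar\cG_{k+1}\ones\le\bar\cR_k\bar\cG_k\ones$. Therefore
\[
\|\cG_{k+1}\|\le\|V\|\,\eta_k .
\]
Let $z\ge1$. By \eqref{eq:err2} and Lemma~\ref{lem:ren}(b), the mass of $\cR_{k+1}$ on $[0,z]$ is at most $Cz\eta_k$. By $\cR_{k+1}\le R$ and Lemma~\ref{lem:ren}(c), its mass on $(z,\infty)$ is at most $Cz^{1-p}$. For large $k$ we may choose $z=\eta_k^{-1/p}$, and we obtain
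\[
\|\cR_{k+1}\|\le C\eta_k^{1-1/p}.
\]
Thus $\eta_{k+1}\le C\eta_k^{2-1/p}$ and $\varepsilon_{k+1}\le C\eta_k^{1-1/p}$. As $\eta_k\to0$, the first bound follows.

With an exponential moment, the Perron root of $\wh K(s)$ is $1+\mu s+o(s)$ as $s\downarrow0$. For a small fixed $s>0$ we thus have $\|K^m([0,\infty))\|\le\|\wh K(s)^m\|\le C\theta^m$ with $\theta<1$. A rising arch of length $m$ has $s_m\ge0$, and a falling one has $s_{m-1}\ge0$. Summing over $m\ge2^k$ gives the second bound.

If $\mu>0$, then $U$ is finite, and multiplying the masses in \eqref{eq:err} by $\pi\tr$ gives $\|\cR_{k+1}\|\le C\eta_k$. The rest of the argument is the same, with $\cG_{k+1}$ split at $-z$ and with $s<0$.

(iii) With $p_k$ and $h_k$ as in \eqref{eq:ph}, put $\alpha_k=\pi\tr h_k$ and $\beta_k=p_k\tr\ones$. By Lemma~\ref{lem:ren}(a), $h_k=\bar\cG_k\ones$ and $p_k\tr=\pi\tr\bar\cR_k$. So $\alpha_k$ and $\beta_k$ are comparable to $\|\cG_k\|$ and $\|\cR_k\|$.

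\emph{Step 1: the directions of $h_k$ and $p_k$.} The matrix $I-\bar K=(I-\bar R)(I-\bar G)$ has rank $n-1$. Both factors are singular, so both have rank $n-1$. Let $h\ge0$ and $\ell\ge0$ be the unique vectors with
\[
\bar Rh=h,\qquad \ell\tr\bar G=\ell\tr,\qquad \pi\tr h=\ell\tr\ones=1 .
\]
Then $\ell\tr h>0$. Indeed, otherwise $h=(I-\bar G)x$ for some $x$. This gives $(I-\bar K)x=0$, so $x$ is a multiple of $\ones$ and $h=0$.

By \eqref{eq:whk}, the vector $(I-\bar R_k)h_k=\bar\Omega_k\ones$ is nonnegative. Its product with $\pi\tr$ is $p_k\tr h_k=O(\alpha_k\beta_k)$, so the vector itself is $O(\alpha_k\beta_k)$. Hence $(I-\bar R)h_k=o(\alpha_k)$, and the bounded sequence $h_k/\alpha_k$ can only accumulate at $h$. The same argument applies to $p_k$, and so
\begin{equation}\label{eq:dir}
h_k/\alpha_k\to h,\qquad p_k/\beta_k\to\ell .
\end{equation}

\emph{Step 2: masses.} We have $h_{k+1}=(I-\bar B_k)h_k$ and $p_{k+1}\tr=p_k\tr(I-\bar A_k)$, while $\bar E_kh_k=h_k$ by \eqref{eq:inv}. Therefore $p_k\tr h_{k+1}+p_{k+1}\tr h_k=p_k\tr h_k$. Dividing by $\alpha_k\beta_k\,\ell\tr h$ and using \eqref{eq:dir}, we get
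\begin{equation}\label{eq:ratio}
\alpha_{k+1}/\alpha_k+\beta_{k+1}/\beta_k\to1 .
\end{equation}

\emph{Step 3: first moments.} Integrating Lemma~\ref{lem:ren}(c) over $z$ shows that $R'$ and $G'$ are finite. Since $R=\sum_kD_k^+$ and $G=\sum_kD_k^-$, it follows that $(D_k^\pm)'\to0$. Hence
\[
\Omega_{k+1}'=(D_k^+)'\,D_k^-(\real)+D_k^+(\real)\,(D_k^-)'=o(\varepsilon_k).
\]
Take first moments in \eqref{eq:whk} at index $k+1$, multiply by $\pi\tr$ and $\ones$, and use $\mu=0$:
\[
-\pi\tr R_{k+1}'h_{k+1}-p_{k+1}\tr G_{k+1}'\ones=\pi\tr\Omega_{k+1}'\ones=o(\varepsilon_k).
\]
Put $c_R=\pi\tr R'h$ and $c_G=-\ell\tr G'\ones$. Clearly $c_G>0$. Also $c_R>0$, since otherwise $R(\{0\})h=h$, contrary to Lemma~\ref{lem:ren}(b). With $x_k=c_R\alpha_k$ and $y_k=c_G\beta_k$, the last display and \eqref{eq:dir} give
\[
x_{k+1}-y_{k+1}=o(x_k+y_k).
\]
On the other hand, \eqref{eq:ratio} and $1/x_k+1/y_k\ge4/(x_k+y_k)$ give
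\[
\min(x_{k+1},y_{k+1})\le(\tfrac14+o(1))(x_k+y_k).
\]
Together these yield $x_{k+1}+y_{k+1}\le(\frac12+o(1))(x_k+y_k)$. Since $x_k+y_k$ is comparable to $\varepsilon_k$, the proof is complete.
\end{proof}

\section{Computational methods}\label{sec:com}

Algorithm~\ref{alg} operates on measures. We describe two ways of carrying it out with finitely many operations.

\subsection{FFT-based iteration}
Assume that $K$ lives on the integers. For a general kernel, rounding the increments down and up to a grid gives two lattice walks, whose minima enclose the minimum of the original one.

Fix $N\ge2$, and let $\mathcal T$ denote restriction to $[-N,N]$. Starting from $\wt E_0=\mathcal TK$ and $\wt U_0=\wt V_0=I$, compute
\begin{gather*}
\Sigma_k^{\uparrow}=\mathcal T\sum_{m\ge1}(\wt E_k^+)^m,\qquad
\Sigma_k^{\downarrow}=\mathcal T\sum_{m\ge1}(\wt E_k^-)^m,\qquad
\wt E_{k+1}=\Sigma_k^{\uparrow}\Sigma_k^{\downarrow},\\
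\wt V_{k+1}=\mathcal T\big((I+\Sigma_k^{\uparrow})\wt V_k\big),\qquad
\wt U_{k+1}=\mathcal T\big(\wt U_k(I+\Sigma_k^{\downarrow})\big).
\end{gather*}
The truncation errors do not accumulate with $k$.

\begin{theorem}\label{th:fft}
Let $\|K\|\le\gamma<1$. Each step costs $O(n^3N+n^2N\log N)$ arithmetic operations, and $0\le\wt U_k\le U$, $0\le\wt V_k\le V$. The mass missing from row $i$ of the approximation $\wt U_k(\ud x)\wt V_k(\ud y)\Delta_\chi$ to the law in Corollary~\ref{cor:killed} is
\[
1-\big(\wt U_k(\real)\wt V_k(\real)\chi\big)_i\le\gamma^{2^k}+\PP_i\big[\max_mS_m-\min_mS_m>N\big].
\]
\end{theorem}

\begin{proof}
A step consists of two inversions of matrix power series truncated at degree $N$, and three products of matrix polynomials of degree at most $N$. With the FFT each has the stated cost \cite[Chapter 2]{blm05}.

Perform the same recursion on functions of words, with $\mathcal T$ the restriction to $|s_m|\le N$. Its image under $\Phi$ is the recursion above. Call a word narrow if $\max_ts_t-\min_ts_t\le N$. Blocks of a narrow word are narrow, and $\mathcal T$ does not change the value at a narrow word. By \eqref{eq:w3} and induction, the truncated functions lie between $0$ and $e_k,u_k,v_k$, and agree with the latter on narrow words. Thus only paths which are not narrow, or which have at least $2^k$ steps, can be missed.
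\end{proof}

The left-hand side of the bound is computable, so the method certifies its own error.

\subsection{NARE-based iteration}
Assume that $K$ has the density
\begin{equation}\label{eq:rat}
L_+e^{T_+x}W_+\quad(x>0),\qquad L_-e^{T_-|x|}W_-\quad(x<0),
\end{equation}
where the square matrices $T_\pm$ are stable, that is, their eigenvalues have negative real parts. No sign condition is put on $L_\pm,T_\pm,W_\pm$, and the representation need not be minimal. Consider the nonsymmetric algebraic Riccati equation (NARE)
\[
T_+\Xi+\Xi T_-+(W_++\Xi W_-)(L_-+L_+\Xi)=0 .
\]
With $W_k=W_++\Xi_kW_-$ and $L_k=L_-+L_+\Xi_k$, Newton's method from $\Xi_1=0$ reads
\begin{equation}\label{eq:syl}
(T_++W_kL_+)\Xi_{k+1}+\Xi_{k+1}(T_-+W_-L_k)=\Xi_kW_-L_+\Xi_k-W_+L_- .
\end{equation}
Its convergence is classical for equations associated with an M-matrix \cite{guo01}. The next theorem shows that, for computing the factors, nonnegativity of the density \eqref{eq:rat} can replace that structure.

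\begin{theorem}\label{th:nare}
Until Algorithm~\ref{alg} stops, the Sylvester equation \eqref{eq:syl} has a unique solution, and for $k\ge1$ the kernels $R_k$ and $G_k$ have the densities $L_+e^{T_+x}W_k$ and $L_ke^{T_-|x|}W_-$. Hence all the results of Section~\ref{sec:iter} apply to them.
\end{theorem}

\begin{proof}
Let $Z[\Xi]$ be the kernel with density $L_+e^{T_+x}(W_++\Xi W_-)$ for $x>0$ and $(L_-+L_+\Xi)e^{T_-|x|}W_-$ for $x<0$. It is an affine function of $\Xi$. Let $\mathcal S(Y)=\int_0^\infty e^{T_+y}Ye^{T_-y}\ud y$, the unique solution of $T_+\mathcal S+\mathcal ST_-=-Y$. Direct convolution gives
\begin{equation}\label{eq:conv}
K+Z[\Xi_i]^+Z[\Xi_j]^-=Z[\mathcal S(W_iL_j)].
\end{equation}
We prove by induction that $R_k+G_k=Z[\Xi_k]$. For $k=1$ both sides equal $K$.

Suppose that the claim holds for $k$ and that $\Omega_k\ne0$. For $\operatorname{Re}z\ge0$,
\[
\det(zI-T_+-W_kL_+)=\det(zI-T_+)\det(I-\wh R_k(-z))\ne0,
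\]
because $\rho(\wh R_k(-z))\le\rho(\bar R_k)<1$. So $T_++W_kL_+$ is stable, and so is $T_-+W_-L_k$ by the same argument. Thus \eqref{eq:syl} has a unique solution.

Equation \eqref{eq:syl} is equivalent to $\Xi_{k+1}=\mathcal S(W_kL_{k+1}+W_{k+1}L_k-W_kL_k)$. By \eqref{eq:conv}, the kernel $D=Z[\Xi_{k+1}]-Z[\Xi_k]$ therefore satisfies $D^+(I-G_k)+(I-R_k)D^-=\Omega_k$. Multiplying by $V_k$ and $U_k$ and separating the half-lines, we find $V_kD^+=A_k$ and $D^-U_k=B_k$. Hence $D=D_k$.
\end{proof}

The kernels $V_k-I$ and $U_k-I$ are explicit as well. Their densities are $L_+e^{(T_++W_kL_+)x}W_k$ for $x>0$ and $L_ke^{(T_-+W_-L_k)|x|}W_-$ for $x<0$.

Say that $(X,J)$ has \emph{completely monotone jumps} if, on each open half-line, every L\'evy measure and every $H_{ij}$ has a density which is a completely monotone function of $|x|$. This covers stable, tempered stable, normal inverse Gaussian and variance gamma phases. By a theorem of Rogers \cite{rog83}, see also \cite{kwa19}, the laws $M_{\uparrow,i}$ and the reflections of the $M_{\downarrow,i}$ are then mixtures of exponential laws and of $\delta_0$. Approximating such mixtures by finite ones is a familiar device, see for instance \cite{hk16}. Combined with Theorem~\ref{th:nare}, it gives the following bound, in which the scalar work of producing Gaussian quadrature rules for the mixing laws is not counted.

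\begin{corollary}\label{cor:cm}
Let $(X,J)$ be killed in every phase and have completely monotone jumps. Assume that its jump measures integrate $|x|^a$ on $|x|>1$, for some $a>0$. As $\epsilon\to0$, the solution of $O(\log\log\frac1\epsilon)$ Sylvester equations of order $O(n^2\log^2\frac1\epsilon)$ yields explicit functions $\Pi_i$ such that, for all $x\ge0$,
\[
\PP_i[\underline X_{\zeta-}<-x-\epsilon]-\epsilon\le\Pi_i(x)\le\PP_i[\underline X_{\zeta-}<-x+\epsilon]+\epsilon .
\]
The implied constants depend on the process.
\end{corollary}

\begin{proof}
Each of $M_{\uparrow,i}$, $M_{\downarrow,i}$, $H_{ij}$ is the law of $\pm\xi/\vartheta$, where $\xi$ is a standard exponential variable, independent of the sign and of the rate $\vartheta\in(0,\infty]$. The moment assumption gives $\EE\vartheta^{-a}<\infty$. Put $\delta=\epsilon^2$, and move $\vartheta$ to the nearest point of $[\delta^{1/a},\delta^{-2}]$. With probability $1-O(\delta)$, this changes the variable by at most $\delta$.

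Cover this range by $O(\log\frac1\epsilon)$ disjoint intervals $[t,2t)$. On each of them, and for each sign, replace the law of $\vartheta$ by its Gaussian rule with at most $j$ nodes. The rule has positive weights and is exact on polynomials of degree less than $2j$. The map $z\mapsto ze^{-zx}$ is analytic from the right half-plane into $L^1(0,\infty)$, and its norm $|z|/\operatorname{Re}z$ is at most $5$ on the disc $|z-3t/2|\le t$. On $[t,2t]$ it is therefore within $10\cdot4^{-j}$ of its Taylor polynomial of degree $2j-1$. So $j=O(\log\frac1\epsilon)$ nodes change the law by at most $\delta$ in total variation.

Every law is now a mixture of $O(\log^2\frac1\epsilon)$ exponential laws or their reflections. The kernel \eqref{eq:K} built from the new laws has the same mass $P$. It has the form \eqref{eq:rat}, with $T_\pm$ of order $O(n^2\log^2\frac1\epsilon)$.

Except with probability $\epsilon/4$, the walk is killed within $O(\log\frac1\epsilon)$ steps. Couple the old and the new variables one by one, along the same sequence of phases. For small $\epsilon$, the two values of $\xi_0+\min_mS_m$ in the proof of Proposition~\ref{prop:levy} then differ by at most $\epsilon$, except with probability $\epsilon/2$. Finally, by Theorem~\ref{th:nare} and Corollary~\ref{cor:killed}, $k=O(\log\log\frac1\epsilon)$ steps of \eqref{eq:syl} miss a mass of at most $\epsilon/2$. We take $\Pi_i(x)=\big((\Mdn U_k)((-\infty,-x))\,\bar V_k\chi\big)_i$, computed with the new laws.
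\end{proof}

\section{Examples}\label{sec:ex}

\subsection*{Example 1}
Take a walk with one phase, whose steps are exponential with rate $a$ upwards with probability $p\in(0,1)$, and exponential with rate $b$ downwards otherwise. The two series in \eqref{eq:iter} are multiples of exponential laws, with rates $a(1-p)$ and $bp$. So $E_1$ is a law of the same kind, with parameters
\[
a_1=a(1-p),\qquad b_1=bp,\qquad p_1=\frac{t}{1+t},\qquad\text{where } t=\frac{pb}{(1-p)a}.
\]
The drift has the sign of $t-1$, and one step replaces $t$ by $t^2$. By \eqref{eq:prod}, for $k\ge1$,
\[
1-\bar G_k=p\prod_{j=0}^{k-2}\frac{t^{2^j}}{1+t^{2^j}}
=\begin{cases}
\dfrac{p(1-t)\,t^{2^{k-1}-1}}{1-t^{2^{k-1}}}&\text{if }t\ne1,\\[10pt]
p\,2^{1-k}&\text{if }t=1.
\end{cases}
\]
Thus neither the order $2$ in Theorem~\ref{th:speed}(ii) nor the rate $1/2$ in Theorem~\ref{th:speed}(iii) can be improved for this iteration.

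\subsection*{Example 2}
Take $n=2^m$ phases $0,\dots,n-1$, visited cyclically, so that $\pi$ is uniform. Let $-f_i$ be the exponent of $2$ in $i$, with $f_0=-m$, and let the step from $i$ to $i+1$ (mod $n$) be $f_{i+1}-f_i$. Let $1\le k\le m$. By induction, the $2^k$ steps which follow a multiple of $2^k$ consist of a rising and a falling arch, both of order $k-1$. These starting phases have total weight $2^{-k}$, and so $\res_k=2^{-k}$ for all $k\le m$. Hence the bounds of Theorem~\ref{th:res} are the best possible among those that do not depend on $n$.

\end{document}
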